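\documentclass{article}
\usepackage{amsmath,amssymb}
\def\d{{\rm d}}
\def\y{{\bf y}}
\def\dist{{\rm dist}}
\begin{document}

\title{Measurement Theory and the Size of an Accelerated Laboratory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The limits that acceleration places on measurements of time and distance are determined without choosing a coordinate system. We seek the least deviation from the Minkowski metric attainable by any laboratory of radius $\ell$ around a given observer. For uniform acceleration $a$ it is $a\ell/c^2$ to leading order, however long the measurement lasts. For a uniformly rotating apparatus of radius $r$ it obeys a different law and remains bounded beyond the light cylinder, where it is asymptotic to $\pi/[2\ln(c/\Omega r)]$. For arbitrary motion it is determined, up to absolute constants, by the worldline and the spinor frame of the observer. The usual restriction to scales much smaller than the acceleration lengths is thereby replaced by a necessary and sufficient condition.
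\end{abstract}

\section{Introduction}

Relativity describes an accelerated observer by means of the hypothesis of locality, which identifies the observer at each event with a comoving inertial one. Real measurements extend over space and time, and one must ask how far this identification can be carried. Mashhoon \cite{M90,M00} compared several definitions of the distance between two identically accelerated observers. He concluded that a standard device must be small compared with the acceleration length, $c^2/a$ or $c/\Omega$, and that a measurement must be brief compared with the corresponding time. The comparison was extended to circular motion by Mashhoon and Muench \cite{MM}. Limitations of the same order have been found for nonlocal constructions of coordinates \cite{Marzlin} and for radar coordinates \cite{BLM}, and the domain of Fermi coordinates has been estimated in curved spacetime \cite{Perche}. On the other hand, Alba and Lusanna \cite{AL} have shown that globally admissible frames exist if differential rotation is allowed. Admissibility, however, does not require the metric to stay close to its inertial form.

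These investigations leave open which restrictions belong to a particular procedure and which belong to the motion itself. To settle this, we minimize the deviation from the Minkowski metric over all procedures. Let $\delta_*$ be this minimum, defined in section 2, and set $c=1$. There are three results.

For uniform acceleration, $a\ell e^{-2\delta_*}\le\delta_*\le-\ln(1-a\ell)$ (section 3). For uniform rotation, $\delta_*$ is asymptotic to the root of
\[
\delta=\tfrac12\Omega L\cos[\delta\ln(L/r)],\qquad L=\min(\ell,2/\Omega)
\]
(section 4). For arbitrary motion, $\delta_*$ is comparable to an explicit functional of the worldline and its tetrad (section 5). Gravitational fields are considered in section 6.

Several ideas are borrowed. Rigidity estimates for Euclidean maps of small strain go back to John \cite{John}. The logarithmic spiral solves his extremal rotation problem in the plane \cite{GM}, and slow twists are used in extension problems \cite{DF}. A medium can follow a rotating core indefinitely without tangling by Dirac's belt trick \cite{BR}, whose topological efficiency is studied in \cite{PR}. Other methods are credited where they are used. The optimization over relativistic laboratories and the three results above appear to be new.

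\section{Physical Elements of an Extended Laboratory}

Let $x(t)$, $-\infty<t<\infty$, be a smooth worldline in Minkowski spacetime parametrized by proper time. The observer's tetrad forms the columns of a smooth proper orthochronous Lorentz matrix $\Lambda(t)$, with $\Lambda e_0=\d x/\d t$. The observer carries an \emph{apparatus} of radius $r>0$, in which the readings $P=(t,\y)$ are assigned to events in the standard way,
\begin{equation}
X(t,\y)=x(t)+\Lambda(t)(0,\y),\qquad |\y|\le r. \label{core}
\end{equation}
The metric there is $-(1+{\bf a}\cdot\y)^2\d t^2+|\d\y+{\bf\Omega}\times\y\,\d t|^2$, where ${\bf a}(t)$ and ${\bf\Omega}(t)$ are the translational acceleration and the rotation frequency.

A \emph{laboratory} of radius $\ell>r$ is any $C^1$ extension of $X$ to $|\y|<\ell$. No symmetry, rigidity or rule of synchronization is imposed. Its metric is $g=X^*\eta$, and its \emph{distortion} is the least $\delta$ such that everywhere and at all times
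\begin{equation}
\eta_{-\delta}\le g\le\eta_\delta,\qquad \eta_\delta=-e^{-2\delta}\d t^2+e^{2\delta}|\d\y|^2, \label{dist}
\end{equation}
as quadratic forms. Clock rates and lengths then agree with the readings within a factor $e^{\pm\delta}$, and the one-way speed of light is unity within $e^{\pm2\delta}$. We denote by $\delta_*$ the infimum of the distortion over all laboratories of radius $\ell$.

Below, $|\cdot|$ is the Euclidean norm of components, $\|\cdot\|$ is the associated matrix norm and $\eta(v)=\eta(v,v)$. Constants $C$ are absolute unless a dependence is indicated. Condition (\ref{dist}) implies that $X$ is a local diffeomorphism and that $\|g-\eta\|\le e^{2\delta}-1$. Conversely, it follows from $\|g-\eta\|\le1-e^{-2\delta}$. Thus $\delta=\frac12\sup\|g-\eta\|$ to first order.

Suppose now that (\ref{dist}) holds with a small $\delta>0$. Inspection of the metric in the apparatus gives
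\begin{equation}
r(|{\bf a}|+|{\bf\Omega}|)\le C\delta. \label{inner}
\end{equation}
Our lower bounds rest on four further consequences of (\ref{dist}).

\medskip
(i) \emph{If $P'-P$ is timelike for $\eta_\delta$, and the closed causal diamond of $P$ and $P'$ for $\eta_{-\delta}$ lies in the laboratory, then}
\begin{equation}
\eta_{-\delta}(P'-P)\le\eta\big(X(P')-X(P)\big)\le\eta_\delta(P'-P). \label{time}
\end{equation}
Take $P'$ later than $P$ and let $P_\sigma=P+\sigma(P'-P)$. The image of this segment is timelike, and its proper length is at least the $\eta_\delta$-length of the segment. A straight worldline has maximal proper time, so the right inequality follows.

Next consider the set of $\sigma\in(0,1]$ for which the straight worldline from $X(P)$ to $X(P_\sigma)$ is the image of a curve from $P$ to $P_\sigma$. This set contains all small $\sigma$ and is open, since $X$ is a local diffeomorphism. Each such curve is $\eta_{-\delta}$-timelike and so lies in the compact diamond, where $(DX)^{-1}$ is bounded. The curves are therefore uniformly Lipschitz, and the set is closed. Hence it contains $\sigma=1$. The proper length of the resulting curve is at most its $\eta_{-\delta}$-length, which is at most that of the segment. This is the left inequality.

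\medskip
(ii) \emph{Let $K$ be a compact convex subset of an open subset $U$ of the laboratory. For small $\delta$ there is a Poincar\'e transformation $A$ such that $\xi(P)=[A^{-1}X(P)-P]/\delta$ satisfies}
\begin{equation}
|\xi|\le C,\qquad|\xi(P)-\xi(P')|\le C|P-P'|^{1/2}\quad\mbox{on }K. \label{rigid}
\end{equation}
\emph{Here $C$ and the threshold for $\delta$ depend only on $K$ and $U$. If both sets are dilated by $s$, the first bound becomes $|\xi|\le Cs$.}

We locate events by their intervals from fixed beacons, as was done for causal sets in \cite{Madsen}. First let $K$ and $U$ be the balls of radii $1$ and $100$ about the origin. The points
\[
P_0=5e_0,\qquad P_j=5(j+1)e_0+e_j\quad(j=1,2,3),\qquad P_4=25e_0
\]
are affinely independent, and are timelike to each other and to all of $K$. By (\ref{time}), all these squared intervals are preserved up to $O(\delta)$. By polarization, the linear map taking $P_j-P_0$ to $X(P_j)-X(P_0)$ preserves $\eta$ up to $O(\delta)$. It is thus a Lorentz matrix multiplied on the right by $I+O(\delta)$, and we can choose $A$ with $A^{-1}X(P_j)=P_j+O(\delta)$. For $P\in K$, polarization gives the four products $\eta(A^{-1}X(P)-A^{-1}X(P_0),A^{-1}X(P_j)-A^{-1}X(P_0))$ up to $O(\delta)$. Solving these linear equations yields $A^{-1}X(P)=P+O(\delta)$.

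By scaling, the error is $O(\delta h)$ on a ball of radius $h$. If $A$ and $A'$ approximate $X$ in this way on a common ball, then $A^{-1}A'$ moves the vertices of a simplex of size $h$ by $O(\delta h)$, and its linear part is $I+O(\delta)$. A finite chain of overlapping balls now gives the first bound for general $K$. For the second, halve a ball about $P$ a number $j$ of times, until its radius is comparable to $h=|P-P'|$. The linear part changes by a factor $I+O(\delta je^{C\delta j})$. Hence $|\xi(P)-\xi(P')|\le Ch(1+j)e^{C\delta j}\le Ch^{1/2}$.

\medskip
(iii) \emph{For all $P,P'\in K$, whether timelike or spacelike separated,}
\begin{equation}
\big|\eta\big(\xi(P')-\xi(P),P'-P\big)\big|\le|P'-P|^2+O(\delta^{1/5}). \label{chord}
\end{equation}
The coefficient $1$ on the right will fix the constants in section 4. Let $v=P'-P$, $f=\eta(v,\xi)$ and $F=\eta(v,A^{-1}X)=\eta(v,\cdot)+\delta f$. Then $g^{-1}(\d F,\d F)=\eta(v)$ exactly, while $\|g^{-1}-\eta^{-1}\|\le2\delta+O(\delta^2)$. Expanding, we obtain
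\begin{equation}
|\partial_vf|\le|v|^2+C\delta(1+|\d f|^2). \label{eik}
\end{equation}
We have no bound on $\d f$, so we use the sup-convolution of viscosity theory \cite{CIL}. Apply (ii) on a compact convex neighborhood $K'\subset U$ of $K$, and put
\[
m(\sigma)=\max_{Y\in K'}\big[f(Y)-\nu|Y-P_\sigma|^2\big],\qquad\nu=\delta^{-4/5}.
\]
A maximizer satisfies $|Y-P_\sigma|\le C\nu^{-1/2}$. It is therefore interior, with $\d f(Y)=2\nu(Y-P_\sigma)=O(\nu^{1/2})$. The function $m$ is Lipschitz, and $m'=\partial_vf(Y)$ wherever $m'$ exists. By (\ref{eik}), $|m(1)-m(0)|\le|v|^2+C\delta\nu$. By (\ref{rigid}), $0\le m(\sigma)-f(P_\sigma)\le C\nu^{-1/4}$. These two estimates give (\ref{chord}). The proof uses only (\ref{rigid}), so it also applies if $A$ is changed by $O(\delta)$.

\medskip
(iv) \emph{The laboratory has a continuous mean frame $\bar\Lambda(t,s)$ at each finite scale $0<s\le\ell$, with}
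\begin{align}
\bar\Lambda(t',s')&=\bar\Lambda(t,s)[I+O(\delta)]&&\mbox{for }|t'-t|\le s,\ s/2\le s'\le s,\label{box}\\
\bar\Lambda(t,s)&=\Lambda(t)[I+O(\delta)]&&\mbox{for }s\le r.\label{bottom}
\end{align}
To define it, average $DX$ over the four-dimensional ball of radius $s/2$ about $(t,0)$ and orthonormalize the columns with respect to $\eta$. Apply (ii) on the cylinder $|t'-t|\le2s$, $|\y|\le s/2$. By Gauss's theorem, each average occurring in (\ref{box}) equals the linear part of $A$ times $I+O(\delta)$. This proves (\ref{box}), while (\ref{bottom}) follows from (\ref{core}) and (\ref{inner}).

Let $S(t)$ be a continuous lift of $\Lambda(t)$ to $SL(2,\mathbb C)$, the \emph{spinor frame} of the observer. The $(t,s)$-strip is simply connected, so $\bar\Lambda$ has a continuous lift $\bar S$ that is close to $S$ for $s\le r$. The two estimates hold for these lifts as well.

\section{Measurements of Linearly Accelerated Observers}

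Consider an observer with uniform acceleration $a$. The events ahead of it at radar time $\tau$ and radar distance $\rho\ge0$ are
\[
F(\tau,\rho)=a^{-1}e^{a\rho}(\sinh a\tau,\cosh a\tau,0,0).
\]
They form a surface with metric
\begin{equation}
N^2(\rho)(-\d\tau^2+\d\rho^2),\qquad N=e^{a\rho}. \label{surf}
\end{equation}
Take any laboratory of finite distortion $\delta$, not necessarily small. We first show that it contains the part $\rho<e^{-2\delta}\ell$ of this surface.

On a small triangle $|\tau-\tau_0|+\rho\le h$ there is a continuous $P(\tau,\rho)=(t,\y)$ with $X(P)=F$ and $P(\tau,0)=(\tau,0)$. On any triangle where $P$ exists, the two null lines from $(\tau,\rho)$ to the observer correspond to $\eta_{-\delta}$-causal curves joining $P$ to $(\tau\pm\rho,0)$. Therefore
\begin{equation}
|\y|\le e^{2\delta}\rho,\qquad|t-\tau|\le\rho. \label{conf}
\end{equation}
For $h<e^{-2\delta}\ell$ this confines $P$ to a compact part of the laboratory. As in (i), the set of such $h$ for which $P$ exists is open and closed, so $P$ exists for all of them. The maps on overlapping triangles agree by uniqueness of lifts.

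Now place a clock at fixed $\rho<e^{-2\delta}\ell$ for a radar time $T$. It records the proper time $N(\rho)T$. By (\ref{dist}) and (\ref{conf}), this cannot exceed $e^\delta(T+2\rho)$. Letting $T\to\infty$, we find
\begin{equation}
\ln N(\rho)\le\delta\qquad\mbox{for all }\rho<e^{-2\delta}\ell. \label{red}
\end{equation}
Conversely, for any nonrotating observer with $|{\bf a}(t)|\le a<1/\ell$, extending (\ref{core}) to radius $\ell$ gives a distortion at most $-\ln(1-a\ell)$. We have proved the following.

\medskip\noindent
\emph{For a uniformly accelerated nonrotating observer,}
\begin{equation}
a\ell\,e^{-2\delta_*}\le\delta_*\le-\ln(1-a\ell), \label{resA}
\end{equation}
\emph{the upper bound being understood for $a\ell<1$. In particular, $\delta_*=a\ell\,[1+O(a\ell)]$, and $\delta_*\to\infty$ as $\ell\to\infty$.}
\medskip

Thus the restriction on size inferred in \cite{M00} holds here for every procedure, and no coordinates improve on Fermi coordinates at leading order. No restriction on duration is needed. The discrepancy that grows with time in \cite{M00} is a property of the two identically accelerated observers used there, whose proper separation increases without bound.

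\section{Measurements of Rotating Observers}

Imagine next an observer at rest, $x(t)=(t,0)$, whose apparatus rotates uniformly about the $z$-axis. We represent rotations by unit quaternions, ${\cal R}[q]\y=q\y q^{-1}$, so that the spinor frame is $q(t)=e^{k\Omega t/2}$. Distances on the unit sphere $S^3$ are denoted by $\dist$.

Corotating coordinates have distortion $\Omega\ell/2$ to first order and fail at the light cylinder. Differential rotation about the $z$-axis does not help. If the shell $|\y|=s$ turns by an angle $\theta(t,s)$, finite distortion requires $s\,\partial_s\theta$ to be bounded, so all shells have the same mean frequency. But $q(t)$ traces a great circle of $S^3$, and this circle can be shrunk. Let
\begin{equation}
X(t,\y)=\big(t,{\cal R}[q(t,|\y|)]\y\big),\qquad q(t,s)=e^{k\Omega t/2}\cos\phi(s)+i\sin\phi(s), \label{belt}
\end{equation}
where $0\le\phi\le\pi/2$, and $\phi=0$ for $s\le r$. This map is one-to-one, since it rotates each sphere rigidly. Its metric is
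\[
g=-\d t^2+|\d\y+{\bf B}|^2,\qquad{\bf B}=(\boldsymbol\alpha\,\d t+\boldsymbol\beta\,\d s)\times\y .
\]
Here $\boldsymbol\alpha=2q^{-1}\partial_tq$ and $\boldsymbol\beta=2q^{-1}\partial_sq$ are orthogonal, with lengths $\Omega\cos\phi$ and $2|\phi'|$. Let $m$ be the supremum of $s\max(|\boldsymbol\alpha|,|\boldsymbol\beta|)$ over $s<\ell$. Then $|{\bf B}|^2\le m^2(\d t^2+\d s^2)$. Since ${\bf B}$ is orthogonal to $\y$, we also have $2|\d\y\cdot{\bf B}|\le m(\d t^2+|\d\y|^2)$. Hence
\begin{equation}
\|g-\eta\|\le m+m^2. \label{mm}
\end{equation}

To balance the two contributions to $m$, let $L=\min(\ell,2/\Omega)$ and define $\delta_0$ as the unique solution of
\begin{equation}
\delta_0=\tfrac12\Omega L\cos\phi_0,\qquad\phi_0=\delta_0\ln(L/r)\in(0,\pi/2). \label{law}
\end{equation}
Since $\delta_0\le\min\{\Omega L/2,\ \pi/[2\ln(L/r)]\}$, it tends to zero with $\Omega r$, uniformly in $\ell$. Choose $\phi(s)=\min\{\delta_0\ln(s/r),\pi/2\}$ for $s\ge r$, so that $s|\boldsymbol\beta|\le2\delta_0$.

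We have $\cos\phi_0\ge\delta_0$, so $\tan\phi<1/\delta_0$ for $s\le L$. Therefore $s\cos\phi$ increases up to $s=L$, and $s|\boldsymbol\alpha|\le2\delta_0$ there. The range $s=Le^v>L$ occurs only if $\cos\phi_0=\delta_0$. While $\phi<\pi/2$ in this range, concavity of the cosine gives
\[
s|\boldsymbol\alpha|\le2\delta_0e^v\big(1-v\sqrt{1-\delta_0^2}\,\big)\le2\delta_0[1+O(\delta_0^2)].
\]
The corners of $\phi$ are removed by a smooth average of $\phi(se^{-v})$ over $0\le v\le\kappa$. This preserves (\ref{core}) and multiplies the bound on $m$ by at most $e^\kappa$, with $\kappa$ arbitrarily small. It follows from (\ref{mm}) that $\delta_*\le\delta_0[1+O(\delta_0)]$.

We now show that no laboratory does better. Fix a small $\kappa>0$ and take any laboratory of small distortion at most $\delta$. Since $X(t,0)=(t,0)$, its mean frame differs from a rotation by $O(\delta)$. Let $Q(t,s)={\cal R}[\bar q(t,s)]$ be the rotation factor in the polar decomposition of $\bar\Lambda$, with $\bar q$ the unitary factor of $\bar S$. By (ii) and (iv),
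\begin{equation}
|X(t,\y)-(t,Q(t,s)\y)|\le C_\kappa\delta s\qquad\mbox{for }|\y|\le s\le(1-\kappa)\ell. \label{shell}
\end{equation}
We claim that there is a $\lambda=\lambda(\kappa)>1$ such that, for small enough $\delta$ and all $s\le(1-\kappa)\ell$,
\begin{align}
\dist\big(\bar q(t,s),\bar q(t,s/\lambda)\big)&\le(1+\kappa)\,\delta\ln\lambda,\label{rad}\\
\dist\big(\bar q(t,s),\bar q(t+\lambda s,s)\big)&\le(1+\kappa)\,\delta\lambda.\label{tem}
\end{align}

To see this, scale $s$ to $1$ and shift $t$ to $0$. Apply (ii) and (iii) on the cylinder $|t|\le\lambda$, $|\y|\le1$, with $A=Q(0,1)$. Let $(t_1,s_1)$ stand for $(0,1/\lambda)$ or $(\lambda,1)$. Then $Q(0,1)^{-1}Q(t_1,s_1)$ is a rotation by an angle $\theta=O_{\kappa,\lambda}(\delta)$ about some axis. Let ${\bf e}(\psi)$ be the unit vectors normal to this axis, and define the mean twist
\[
\omega(t,s)=\frac1{2\pi s}\int_0^{2\pi}\boldsymbol\xi\big(t,s{\bf e}(\psi)\big)\cdot{\bf e}(\psi+\pi/2)\,\d\psi ,
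\]
where $\boldsymbol\xi$ is the spatial part of $\xi$. Insert $P=(t,s{\bf e}(\psi))$ and $P'=(t',s'{\bf e}(\psi\pm b))$ in (\ref{chord}) and average over $\psi$. The part of the averaged product that is odd in $b$ is $ss'[\omega(t',s')-\omega(t,s)]\sin b$. Subtracting the two cases, we obtain, as $\delta\to0$,
\[
ss'|\omega(t',s')-\omega(t,s)|\sin b\le(t'-t)^2+(s'-s)^2+ss'b^2+o(1).
\]
For nearby points choose $b^2=[(t'-t)^2+(s'-s)^2]/(ss')$. The change in $\omega$ is then at most $2b^2/\sin b+o(1)$. Divide the segment from $(0,1)$ to $(t_1,s_1)$ into many short steps, and then take $\delta$ small. The total change is at most $2\ln\lambda+o(1)$ in the first case and $2\lambda+o(1)$ in the second.

By (\ref{shell}), this change equals $\delta^{-1}\sin\theta$ up to an error $C_\kappa$ that is \emph{independent of $\lambda$}. The distance between the two quaternions is $\theta/2$. Choosing $\lambda$ so large that $\kappa\ln\lambda$ exceeds this error proves (\ref{rad}) and (\ref{tem}).

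Suppose now that (\ref{dist}) holds with $\delta=(1-4\kappa)\delta_0$, and put $s=(1-\kappa)L$. Iterating (\ref{rad}) down to the apparatus and using (\ref{bottom}), we find for every $t$
\begin{equation}
\dist\big(\bar q(t,s),q(t)\big)\le\phi_1:=(1-3\kappa)\phi_0+C_\kappa\delta_0. \label{lat}
\end{equation}
For small $\delta_0$ we have $\phi_1\le(1-\kappa)\pi/2$, so $\cos\phi_1\ge\kappa$. Together with $\phi_1\le\phi_0+C_\kappa\delta_0$, this gives $\cos\phi_0\le[1+o(1)]\cos\phi_1$.

Project $\bar q(t,s)$ onto the plane spanned by $1$ and $k$. By (\ref{lat}), the projection has length at least $\cos\phi_1$, and its continuous polar angle $\chi(t)$ stays within $\pi/2$ of $\Omega t/2$. During a time $\lambda s$, the point $\bar q$ moves by only $O_\kappa(\delta)$. The increment of $\chi$ is thus small, and (\ref{tem}) implies
\[
2\cos\phi_1\sin(|\Delta\chi|/2)\le(1+\kappa)\delta\lambda .
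\]
The mean increment over many steps is $\Omega\lambda s/2$. Hence $\frac12\Omega s\cos\phi_1\le(1+2\kappa)\delta$ for small $\delta_0$. By (\ref{law}), this means
\[
(1-\kappa)\,\delta_0\le[1+o(1)](1+2\kappa)(1-4\kappa)\,\delta_0 ,
\]
which is false for small $\delta_0$. Since $\kappa$ is arbitrary, we have the second result.

\medskip\noindent
\emph{For a uniformly rotating apparatus, $\delta_*/\delta_0\to1$ as $\Omega r\to0$, uniformly in $r<\ell\le\infty$, where $\delta_0$ is given by {\rm(\ref{law})}. In particular,}
\begin{equation}
\delta_*\sim\frac{\Omega\ell}2\quad\mbox{if }\Omega\ell\ln\frac\ell r\to0,\qquad\quad
\delta_*\sim\frac{\pi}{2\ln(1/\Omega r)}\quad\mbox{if }\ell\ge\frac2\Omega . \label{resB}
\end{equation}

The first case is the conventional restriction, now with its optimal coefficient. The second has no counterpart in linear acceleration. For $\ell=\infty$, the coordinates (\ref{belt}) cover all of Minkowski spacetime. They corotate exactly in the apparatus and are exactly inertial beyond a radius of about $2e/\Omega$. For a body with the radius and spin of the Earth, $\Omega r\simeq1.5\times10^{-6}$ and $\delta_0\simeq0.10$. The bound (\ref{mm}) then keeps the distortion below $0.15$ everywhere and at all times.

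\section{Measurements in Arbitrary Motion}

The two examples suggest that the worldline and the spinor frame should be examined at every scale up to $\ell$, which we now take to be finite. For the worldline we use a flatness number like that of Jones \cite{Jones},
\begin{equation}
Z=\sup_{t,\ 0<h\le\ell}\ \inf\ \max_{|\sigma|\le h}\frac{|x(t+\sigma)-x(t)-\sigma e_0|}{h}, \label{Z}
\end{equation}
where the infimum is over the inertial frames in which the components are taken. For the spinor frame, let $d$ be the left-invariant distance on $SL(2,\mathbb C)$ defined by the Frobenius norm on its Lie algebra. It is also right-invariant under $SU(2)$. Put
\begin{equation}
W=\sup_{t\ne t'}\frac{d(S(t),S(t'))}{D(|t-t'|)},\qquad D(h)=\min_{r\le s\le\ell}\Big[2\ln\frac sr+\frac hs\Big]. \label{W}
\end{equation}
The function $D$ is increasing and concave, and equals $h/r$ for $h\le r$. It is the distance from $(t,r)$ to $(t+h,r)$ in the strip $r\le s\le\ell$ with line element $(|\d t|+|\d s|)/s$. The quantity $\epsilon=\max(Z,W)$ is Poincar\'e invariant and depends only on the observer and the two radii.

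\medskip\noindent
\emph{There are absolute constants $\epsilon_0>0$ and $C$ such that, for every observer and all $0<r<\ell<\infty$,}
\begin{equation}
\epsilon/C\le\delta_*\le C\epsilon \label{resC}
\end{equation}
\emph{whenever either $\delta_*$ or $\epsilon$ is less than $\epsilon_0$.}
\medskip

The left inequality follows from section 2. Applying (ii) to a segment of the worldline, with $U$ the tube $|\y|<h$, gives $Z\le C\delta$. For $h=|t-t'|\le r$, equation (\ref{inner}) gives $d(S(t),S(t'))\le C\delta D(h)$. For $h>r$, go from $(t,r)$ up to the minimizing scale in (\ref{W}), then across, then down to $(t',r)$. This path is covered by at most $CD(h)$ of the boxes in (\ref{box}). Together with (\ref{bottom}), this gives $W\le C\delta$.

For the right inequality we construct a laboratory in three steps. We may assume $\epsilon>0$. The limit $t'\to t$ in (\ref{W}) shows that $r(|{\bf a}|+|{\bf\Omega}|)\le C\epsilon$. We write $s_+=\max(s,r)$.

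First, we smooth the worldline on a scale equal to the distance from it, as in the Beurling--Ahlfors extension \cite{BA}. Let $\Psi\ge0$ be smooth and even, with support in $[-1,1]$ and unit integral. Let $\mu(s)$ be smooth, with $\mu=0$ for $s\le r$, $\mu=s$ for $s\ge2r$, $0\le\mu\le s$ and $|\mu'|\le C$. Define
\[
z(t,s)=\int\Psi(\sigma)\,x\big(t+\mu(s)\sigma\big)\,\d\sigma .
\]
For each $(t,s)$ with $s\le\ell$ there is an inertial frame in which
\begin{equation}
|\partial_tz-e_0|+|\partial_sz|+s_+|\partial_t^2z|+s_+|\partial_s\partial_tz|\le C\epsilon. \label{z}
\end{equation}
For $s\le2r$, use the observer's rest frame and the bound on ${\bf a}$. For $s\ge2r$, use a nearly optimal frame in (\ref{Z}) with $h=s$. The linear part of $x$ is reproduced exactly. The remainder is $O(\epsilon s)$, and each derivative, when placed on the kernel, costs a factor $C/s$.

Let $u$ be the unit vector along $\partial_tz$. Carry an orthonormal triad $E_i$ normal to $u$ by Fermi--Walker transport along $s=\ell$, and then down each line of constant $t$. Thus $\partial_sE_i=\eta(E_i,\partial_su)u$. The rotation coefficients $\Gamma_{ij}=\eta(E_i,\partial_tE_j)$ vanish at $s=\ell$ and obey
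\[
\partial_s\Gamma_{ij}=\eta(E_i,\partial_tu)\,\eta(E_j,\partial_su)-\eta(E_i,\partial_su)\,\eta(E_j,\partial_tu).
\]
The right side is $O(\epsilon^2/s^2)$ and vanishes for $s\le r$, so $\Gamma_{ij}=O(\epsilon^2/s_+)$. The tetrad $\Lambda_0=(u,E_i)$ is therefore independent of $s$ for $s\le r$, and $\|\Lambda_0^{-1}\partial\Lambda_0\|\le C\epsilon/s_+$ for both partial derivatives.

Second, we compare this tetrad with that of the apparatus. Both have the same time axis at $s=r$. If $S_0$ is a lift of $\Lambda_0$, then $q(t)=S_0(t,r)^{-1}S(t)$ lies in $SU(2)=S^3$. The invariance of $d$ gives
\[
d(q(t),q(t'))\le d(S(t),S(t'))+d(S_0(t,r),S_0(t',r)).
\]
We bound the last term along a shortest path in the strip. Since $d$ and $\dist$ are comparable on the compact group $S^3$,
\begin{equation}
\dist(q(t),q(t'))\le C_1\epsilon D(|t-t'|). \label{q}
\end{equation}
We must extend $q$ into the strip with a comparable Lipschitz constant. This is an extension problem of the kind treated in \cite{LS}, and here it can be solved directly.

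Choose $H$ with $C_1\epsilon D(H)=1/4$. For each integer $n$, choose $p_n\in\{i,-i\}$ at distance at least $\pi/2$ from $-q(nH)$. By (\ref{q}), $p_{n+1}$ is at distance greater than $1$ from $-q(nH)$. The points of the great circle through $i$ and $j$ whose distance from $-q(nH)$ is at least $1$ form a connected set. Join $p_n$ to $p_{n+1}$ within this set during $nH\le t\le(n+1)H$, smoothly, with speed at most $C/H$, and at rest near the endpoints.

The resulting curve $p(t)$ stays at distance $\pi/2$ from $-1$, and $p^{-1}q$ stays at distance at least $3/4$ from $-1$. By the concavity of $D$, with $h=|t-t'|$,
\[
\dist(p(t),p(t'))\le C\min(1,h/H)\le CD(h)/D(H)\le C'\epsilon D(h).
\]
The quaternion logarithm is smooth and Lipschitz at these distances from $-1$. Hence
\begin{equation}
q(t)=e^{w_1(t)}e^{w_2(t)},\qquad w_1=\log p,\quad w_2=\log(p^{-1}q), \label{fac}
\end{equation}
where each $w_n$ is a smooth curve in $\mathbb R^3$ with $|w_n(t)-w_n(t')|\le C\epsilon D(|t-t'|)$. This factorization is the belt trick for an arbitrary history of rotations.

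Third, we use McShane's theorem \cite{McShane}: a real Lipschitz function on a subset of a metric space extends to the whole space with the same constant. Extend each component of $w_n$ from $s=r$ to the strip, and continue it independently of $s$ outside the strip. Mollify on the scale $r/10$. For $s\le2r$ the result is within $C\epsilon$ of $w_n(t)$, so it can be joined to $w_n(t)$ by a smooth cutoff in $r\le s\le2r$. We obtain smooth functions $w_n(t,s)$ that equal $w_n(t)$ for $s\le r$ and have gradients at most $C\epsilon/s_+$. Finally, put
\begin{equation}
X(t,\y)=z(t,|\y|)+\Lambda_1(t,|\y|)(0,\y),\qquad\Lambda_1=\Lambda_0\,{\cal R}[e^{w_1}e^{w_2}]. \label{lab}
\end{equation}
This agrees with (\ref{core}) in the apparatus. The exponential map of $S^3$ has bounded derivative, so $\|\Lambda_1^{-1}\partial\Lambda_1\|\le C\epsilon/s_+$. With (\ref{z}), this yields $\Lambda_1^{-1}DX=I+O(\epsilon)$. Hence $\|g-\eta\|\le C\epsilon$, which completes the proof of (\ref{resC}).

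The result is unchanged if laboratories are required to be one-to-one. Indeed, a laboratory of small distortion is one-to-one on $|\y|<\ell/400$. Points that are $\eta_\delta$-timelike separated have distinct images by (i), and any other pair lies in a ball to which (ii) applies. Moreover, replacing $\ell$ by $400\ell$ increases a small $\epsilon$ by at most a constant factor. This follows for $Z$ by chaining overlapping intervals, and for $W$ directly from (\ref{W}).

Two consequences should be noted. Suppose that the worldline is straight and the apparatus tumbles arbitrarily, with $|{\bf\Omega}(t)|\le\Omega$ and $\Omega r$ small. Then $Z=0$ and $d(S(t),S(t+h))\le C\min(\Omega h,1)$, so that $W\le C/D(1/\Omega)$. Therefore
\[
\delta_*\le C\min\{\Omega\ell,\ 1/\ln(1/\Omega r)\}.
\]
Suppose instead that the observer vibrates with small speed at most $v$ in some inertial frame, with $|{\bf a}|\le a$ and $ar$ small. Let its axes be obtained from that frame by pure boosts. Then $Z\le Cv$ and $d(S(t),S(t+h))\le C\min(ah,v)$, so that
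\[
\delta_*\le C(v+ar)\qquad\mbox{for every }\ell .
\]
This holds even when $\ell$ greatly exceeds the acceleration length $1/a$.

\section{Measurements in Gravitational Fields}

The definition of $\delta_*$ extends to curved spacetime if (\ref{core}) is replaced by geodesic coordinates based on the observer's tetrad. Consider an observer following a complete timelike Killing field, whose norm $N$ equals $1$ on the worldline. Any curve from the observer that is orthogonal to this field sweeps out a surface with a metric of the form (\ref{surf}). Here $\d\rho=\d l/N$ is the optical length along the curve.

The derivation of (\ref{red}) used only this form and the causal character of the null lines. Consequently, \emph{in every laboratory of distortion $\delta$, $\ln N\le\delta$ at all points within optical distance $e^{-2\delta}\ell$ of the observer.} The gradient of $\ln N$ is the acceleration of the observer, and Fermi coordinates have distortion $a\ell+O(\ell^2)$. Thus $\delta_*=a\ell+O(\ell^2)$ for a nonrotating apparatus. At the surface of the Earth, this is about $10^{-16}$ per meter of radius.

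The construction of section 4 can also be used in any spacetime. Take a laboratory of small distortion $\delta_1$, and let its apparatus spin uniformly relative to the original axes. Composing the laboratory with (\ref{belt}) changes each of the forms $\eta_{\pm\delta_1}$ by at most $e^{2\delta_1}(m+m^2)$ in norm. The spinning observer therefore has $\delta_*\le\delta_1+\delta_0[1+O(\delta_0+\delta_1)]$, whether or not the laboratory extends beyond the light cylinder.

\section{Discussion}

An accelerated observer can assign nearly inertial readings throughout a region of radius $\ell$ if and only if the quantities $Z$ and $W$ are small. For sustained linear acceleration this is the familiar condition $\ell\ll c^2/a$. For rotation and for vibration, the acceleration lengths impose no such general bound. The difference between (\ref{resA}) and (\ref{resB}) lies in the Lorentz group. A sustained boost carries the spinor frame arbitrarily far in $SL(2,\mathbb C)$, whereas any amount of rotation keeps it in the compact subgroup $SU(2)$.

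These results concern the kinematics of clocks, rods and light rays. The distortion controls the metric but not its derivatives, so inertial effects within the apparatus, including the coupling of spin with rotation, are unaffected. The outer parts of the optimal rotating laboratory are periodically sheared and do not corotate rigidly. The nonlocal theory of wave measurements proposed in \cite{M00} is a separate matter and has not been used.

Finally, the constants in (\ref{resA}) and (\ref{resB}) are optimal to leading order, while those in (\ref{resC}) have not been optimized. An analogue of (\ref{resC}) for a general time-dependent gravitational field remains to be found.

\begin{thebibliography}{99}
\bibitem{M90} B. Mashhoon, Phys. Lett. A {\bf 143}, 176 (1990); {\bf 145}, 147 (1990).
\bibitem{M00} B. Mashhoon, \emph{Measurement theory and general relativity}, arXiv:gr-qc/0003014.
\bibitem{MM} B. Mashhoon and U. Muench, \emph{Length measurement in accelerated systems}, arXiv:gr-qc/0206082.
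\bibitem{Marzlin} K.-P. Marzlin, Phys. Lett. A {\bf 215}, 1 (1996).
\bibitem{BLM} D. Bini, L. Lusanna and B. Mashhoon, \emph{Limitations of radar coordinates}, arXiv:gr-qc/0409052.
\bibitem{Perche} T. R. Perche, \emph{Localized non-relativistic quantum systems in curved spacetimes}, arXiv:2206.01225.
\bibitem{AL} D. Alba and L. Lusanna, \emph{Generalized radar 4-coordinates and equal-time Cauchy surfaces for arbitrary accelerated observers}, arXiv:gr-qc/0501090.
\bibitem{John} F. John, \emph{Rotation and strain}, Comm. Pure Appl. Math. {\bf 14}, 391 (1961).
\bibitem{GM} V. Gutlyanski\u{\i} and O. Martio, \emph{Rotation estimates and spirals}, Conform. Geom. Dyn. {\bf 5}, 6 (2001).
\bibitem{DF} S. B. Damelin and C. Fefferman, arXiv:1411.2451.
\bibitem{BR} E. P. Battey-Pratt and T. J. Racey, Int. J. Theor. Phys. {\bf 19}, 437 (1980).
\bibitem{PR} D. Pengelley and D. Ramras, \emph{How efficiently can one untangle a double-twist? Waving is believing!}, arXiv:1610.04680.
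\bibitem{Madsen} N. Madsen, \emph{On the uniqueness of embeddings of causal sets}, arXiv:2607.05840.
\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, Bull. Amer. Math. Soc. {\bf 27}, 1 (1992).
\bibitem{Jones} P. W. Jones, Invent. Math. {\bf 102}, 1 (1990).
\bibitem{BA} A. Beurling and L. Ahlfors, Acta Math. {\bf 96}, 125 (1956).
\bibitem{LS} U. Lang and T. Schlichenmaier, Int. Math. Res. Not. {\bf 2005}, 3625 (2005).
\bibitem{McShane} E. J. McShane, Bull. Amer. Math. Soc. {\bf 40}, 837 (1934).
\end{thebibliography}

\end{document}
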